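\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\mass}{\mathsf{M}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Uniformity Testing on a Blackboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ players holds one sample from an unknown distribution on $k$ symbols and may communicate $\ell\le\log k$ bits. Acharya, Canonne, and Tyagi proved that testing uniformity to distance $\eps$ with simultaneous messages and public coins takes $\Theta(k/(2^{\ell/2}\eps^2))$ players. This bound was later shown to remain optimal when the players speak one after another.

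We show that it can be beaten, with the same budget per player, if players may return to a shared blackboard, and we determine by how much. Let $\Lambda=2^\ell\eps^4$, and leave aside the centralized cost $\sqrt k/\eps^2$. For $\Lambda\le 2$, the known bound $k/\sqrt\Lambda$ is optimal among all blackboard protocols. For $\Lambda\ge2$ and any fixed number $r$ of turns per player, the optimal number of players is $\Theta(k/\Lambda^{1-1/(2r)})$. With no limit on turns it is
\[
\frac{k}{\Lambda}\cdot 2^{(1+o(1))\sqrt{J\log\Lambda}},\qquad\text{where } J=\int_0^1\frac{dx}{1-2^{-1/x}}\approx1.38 .
\]
In particular, for constant $\eps$, about $\frac12\log k$ bits per player suffice to match the centralized sample complexity.
\end{abstract}

\section{Introduction}

A fleet of battery-powered meters shares a radio channel. Each meter has taken one reading. It can listen to all the traffic, but has the energy to transmit only a few bits. The operator wants to know whether the readings follow the expected distribution. Should a meter spend its bits at once, or keep some until it has heard from the others?

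The basic version of this problem was solved by Acharya, Canonne, and Tyagi~\cite{ACT18}. There are $n$ players, each with an independent sample from a distribution $\p$ on $[k]$ and a budget of $\ell$ bits. A referee must decide whether $\p$ is uniform or $\eps$-far from uniform in total variation. With simultaneous messages and public coins, the optimal number of players is
\begin{equation}\label{eq:smp}
\Theta\Big(\frac{\sqrt k}{\eps^2}+\frac{k}{2^{\ell/2}\eps^2}\Big)
\end{equation}
by \cite[Theorem~1.7]{ACT18}. Acharya, Canonne, Liu, Sun, and Tyagi~\cite{ACLST22} extended the lower bound to \emph{sequentially interactive} protocols, in which each player speaks once after hearing the earlier players.

Neither result covers \emph{blackboard} protocols, in which a player may divide its $\ell$ bits among several turns. This model is standard in distributed estimation~\cite{HOW18,BHO20}, and it is mentioned but not pursued for testing in \cite[Section~3]{ACT18}.

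\begin{question}
Does \eqref{eq:smp} remain optimal for blackboard protocols? If not, what replaces it, and how many turns are needed?
\end{question}

\subsection{Main results}

Throughout, $k\ge2$, $\ell\ge1$, and $0<\eps\le1/8$. Let $n_r$ be the least number of players that can test uniformity when each writes at most $\ell$ bits in total, in at most $r$ turns. Let $n_\infty$ be the same quantity with no limit on turns. All our bounds are expressed through
\[
\Lambda:=2^\ell\eps^4 .
\]
The second term of \eqref{eq:smp} equals $k/\sqrt\Lambda$. Our first theorem says that for small $\Lambda$, no amount of interaction improves on it.

\begin{theorem}\label{thm:small}
If $\Lambda\le2$, then $\displaystyle n_\infty\asymp\frac{\sqrt k}{\eps^2}+\frac{k}{2^{\ell/2}\eps^2}$.
\end{theorem}

For larger $\Lambda$, each additional turn improves the exponent.

\begin{theorem}\label{thm:turns}
If $\Lambda\ge2$, then for every $r\ge1$,
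\[
\frac{\sqrt k}{\eps^2}+\frac{k}{\Lambda^{1-1/(2r)}}
\;\lesssim\; n_r\;\lesssim\;
\frac{\sqrt k}{\eps^2}+\frac{2^r\,k}{\Lambda^{1-1/(2r)}} .
\]
\end{theorem}

The implied constants are absolute, so the bounds match for every fixed $r$. The case $r=1$ recovers \eqref{eq:smp}. Turns consume bits, however, and the limiting rate $k/\Lambda$ cannot be attained. We find the overhead, including the constant in its exponent.

\begin{theorem}\label{thm:full}
Let $J:=\int_0^1(1-2^{-1/x})^{-1}dx\approx1.38$. If $\Lambda\ge2$, then
\[
\frac{\sqrt k}{\eps^2}+\frac k\Lambda\cdot\frac{2^{\sqrt{J\log\Lambda}}}{\log\Lambda}
\;\lesssim\; n_\infty\;\lesssim\;
\frac{\sqrt k}{\eps^2}+\frac k\Lambda\cdot2^{\sqrt{J\log\Lambda}+O(\log^{1/4}\Lambda)} .
\]
\end{theorem}

The remaining gap is a factor $2^{O(\log^{1/4}\Lambda)}$. As an example, take constant $\eps$ and $\ell=\frac12\log k$. One turn requires $\Theta(k^{3/4})$ players, two turns require $\Theta(k^{5/8})$, and unrestricted protocols require $k^{1/2+o(1)}$.

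The three theorems also hold for testing identity to a known distribution, in the worst case over that distribution. Indeed, Goldreich's reduction~\cite{Gol16} (see also \cite[Appendix~A]{ACT18}) acts on each sample separately and changes $k$ and $\eps$ by constant factors.

\subsection{Proof techniques}

\paragraph{Finding collisions by filtering.}
Suppose that $\eps$ is constant and that two teams of $m$ players look for a symbol held by both. The first team announces hash values of its samples, using almost all of its bits. A player of the second team drops out if its sample matches none of them. Otherwise it announces the value of a \emph{different} hash function. The teams then alternate, and each remaining player spends one bit to say whether it still matches someone.

Common symbols never drop out. Each phase thins the other players by a factor of about $m/2^\ell$, so $2r$ phases suffice when $m\approx2^{\ell(1-1/(2r))}$. We run this procedure on a random subdomain of size about $m^2$, which takes about $k/m$ players. For small $\eps$ many false matches remain, and we cancel their contribution with random signs. For Theorem~\ref{thm:full}, we replace the one-bit confirmations by strings $0^{d-1}1$ whose lengths carry additional hash information.

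\paragraph{Lower bounds.}
We first show that any successful protocol must locate many collisions, in a sense measured by the posterior laws of the samples. Fix a location, and let $\pi_j$ be the posterior probability that the sample of player $j$ lies there. A martingale argument shows that it is expensive to make $\pi_j$ much larger than $\sum_{i\ne j}\pi_i$. Two colliding players must therefore raise their posteriors in alternation, by a limited factor each time. Counting alternations gives Theorem~\ref{thm:turns}. Letting the factor depend on the player's most recent bits gives Theorem~\ref{thm:full}.

\subsection{Related prior work}

\paragraph{Distributed testing.}
The centralized sample complexity is $\Theta(\sqrt k/\eps^2)$, and our lower bounds use Paninski's hard instance~\cite{Pan08}. The closest results to ours are those of \cite{ACT18,ACLST22} described above. Simultaneous protocols with no or limited shared randomness were settled in \cite{ACT20,ACHST20}. Players with several samples are studied in \cite{FMO18,MMO19,Vuu24}. Diakonikolas, Gouleakis, Kane, and Rao~\cite{DGKR19} use a blackboard, but they measure total communication, and their protocols and lower bounds are one-pass. To our knowledge, no protocol was previously known to beat \eqref{eq:smp} with one sample and $\ell$ bits per player.

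\paragraph{Full interaction.}
Blackboard lower bounds for estimation appear in \cite{BGMNW16,HOW18,BHO20}. Kazemi and Jog~\cite{KJ26} recently determined the information complexity of testing one coin against another in this model. Under local privacy, full and sequential interaction were separated on specially constructed problems in \cite{JMNR19,JMR20}.

\paragraph{Ideas used here.}
Restriction to a random subdomain appears in \cite{ACT18}, and the two-team collision statistic in \cite{DGKR19}. Alternating filters underlie the two-party protocols for sparse set disjointness~\cite{HW07,ST13}. There one party knows a whole set, whereas here each element has its own owner and budget. Cancellation by random signs comes from \cite{AMS99}.

In the lower bounds, relating the test to information about single coordinates of the hard instance follows \cite{AJM20,ACLST22}. Lemma~\ref{lem:loo} is a Kullback--Leibler counterpart of the Hellinger inequalities in \cite{Jay09,BGMNW16}. Lemma~\ref{lem:budget} is a form of the transcript-counting identity in \cite{HOW18,BHO20}.

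\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and contains the calculation that produces $J$. Section~\ref{sec:model} defines the model. The upper bounds are proved in Section~\ref{sec:ub}, with one lemma deferred to Appendix~\ref{app:pair}. The lower bounds are proved in Section~\ref{sec:lb}, which does not depend on Section~\ref{sec:ub}.

\section{Preliminaries}\label{sec:prelim}

Logarithms written $\log$ are binary, and the divergence $\KL$ is in nats. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute constants. We write $\unif$ for the uniform distribution on $[k]$, $\E[Z;\mathcal A]$ for $\E[Z\mathbf 1_{\mathcal A}]$, and $d_{\le t}$ for $(d_1,\dots,d_t)$.

Both halves of Theorem~\ref{thm:full} use the following geometric distributions. For integers $1\le t\le R$, put $\alpha_t=R/(R-t+1)$ and
\[
g_{R,t}(d):=(2^{\alpha_t}-1)2^{-\alpha_td}\quad(d=1,2,\dots),
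\qquad
z_R(d_{\le t}):=\sum_{s=1}^t\log\frac1{g_{R,s}(d_s)} .
\]

\begin{lemma}\label{lem:geom}
\begin{enumerate}[(i)]
\item For all positive integers $d_1,\dots,d_R$,
\[
0\le\sum_{t=1}^Rz_R(d_{\le t})-\Big(R\sum_{t=1}^Rd_t-\frac{JR^2}2\Big)\le R .
\]
\item If $d_t\sim g_{R,t}$, then $JR\le\sum_t\E d_t\le JR+1$. Each $d_t$ has entropy at most $2$ bits, and both $d_t$ and $\log g_{R,t}(d_t)$ have variance at most $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x)=x\log(2^{1/x}-1)=1+x\log(1-2^{-1/x})$. Exchanging the order of summation gives
\[
\sum_tz_R(d_{\le t})=R\sum_td_t-R\sum_{u=1}^Rf(u/R).
\]
The function $f$ decreases from $1$ to $0$ on $[0,1]$. Integration by parts, with $x\,dx=d(x^2/2)$, gives $\int_0^1f=J/2$. Hence $JR/2-1\le\sum_uf(u/R)\le JR/2$, which proves (i).

For (ii), we have $\E d_t=(1-2^{-\alpha_t})^{-1}$. The integrand defining $J$ increases from $1$ to $2$, and comparing the sum with the integral bounds $\sum_t\E d_t$. A geometric variable of mean at most $2$ has entropy at most $2$. Finally,
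$\Var d_t\le\Var\log g_{R,t}(d_t)=\alpha_t^2\Var d_t\le4\alpha_t^22^{-\alpha_t}\le5$.
\end{proof}

\section{Blackboard Protocols}\label{sec:model}

Player $i\in[n]$ holds $X_i\in[k]$. A \emph{deterministic $\ell$-bit protocol} is a finite binary tree. Each internal node belongs to one player, who writes a bit determined by the node and by its own sample. That bit selects the next node. On every root-to-leaf path, each player owns at most $\ell$ nodes. A \emph{turn} is a maximal run of consecutive bits written by one player. Since the board determines who writes next, silence and timing carry no information.

A \emph{protocol} is a distribution over deterministic protocols, sampled with public coins, whose leaves are labeled accept or reject. It \emph{tests uniformity} if, for independent samples from $\p$, it accepts with probability at least $2/3$ when $\p=\unif$ and rejects with probability at least $2/3$ when $\dtv(\p,\unif)>\eps$. Simultaneous and sequentially interactive protocols use one turn per player. Thus the upper bound in \eqref{eq:smp} gives
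\begin{equation}\label{eq:base}
n_\infty\le n_r\le n_1\lesssim\frac{\sqrt k}{\eps^2}+\frac k{\sqrt\Lambda}.
\end{equation}

For a deterministic protocol, $\Pi(t)$ denotes the transcript after $t$ bits. It stays constant once the protocol halts, and $\Pi=\Pi(\infty)$ is the final transcript. Stopping times refer to the filtration generated by $\Pi(t)$ and may equal $\infty$. The inputs that reach a given node form a product set $A_1\times\dots\times A_n$, and a bit written by player $j$ changes only $A_j$.

\section{Upper Bounds: Testing by Filtering}\label{sec:ub}

The upper bound of Theorem~\ref{thm:small} is \eqref{eq:base}. The other two come from a single protocol, run with two different codes.

A \emph{code with $R$ chunks and length $B$} is a distribution on sequences $(d_1,\dots,d_R)$ of positive integers with $\sum_td_t\le B$. The $t$th chunk is written as the string $0^{d_t-1}1$. Let $\beta_t$ be the largest probability of any single value of $d_{\le t}$, and put
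\[
\beta:=\prod_{t=1}^{R-1}\beta_t^2 .
\]

\subsection{Estimating the number of collisions}\label{sec:filter}

Consider two teams of $m$ players. Let $m_1(x)$ and $m_2(x)$ be the numbers of players holding $x$ in each team. We want to estimate
\[
Y:=\sum_xm_1(x)m_2(x).
\]
Fix a code, positive integers $G$ and $V$, and $\rho\in(0,1]$. Put $H=GV$, and assume that
\begin{equation}\label{eq:cond}
24m\le\rho H,\qquad V\rho^{2R-2}\beta\le1 .
\end{equation}

\paragraph{The protocol.}
The public coins give every symbol $x$ a uniform \emph{block} $b(x)\in[G]$, \emph{row} $u(x)\in[V]$, \emph{column} $v(x)\in[V]$, and \emph{sign} $\xi(x)\in\{\pm1\}$. They also give it two draws $d(x),d'(x)$ from the code. All these choices are independent. For $t\in[R]$, define the labels
\[
L_{2t-1}(x)=\big(b(x),u(x),d_{\le t}(x)\big),\qquad
L_{2t}(x)=\big(b(x),v(x),d'_{\le t}(x)\big).
\]
There are $2R$ phases. Team~1 speaks in the odd phases and team~2 in the even ones. Every player of team~1 \emph{passes} phase~1. In phase $\phi\ge2$, a remaining player of the speaking team who holds $x$ passes if $L_{\phi-1}(x)=L_{\phi-1}(x')$ for the sample $x'$ of some player who passed phase $\phi-1$.
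\begin{itemize}
\item A player who passes writes its next chunk, taken from $d(x)$ in team~1 and from $d'(x)$ in team~2. In its first turn it then writes its sign and its block, together with its row (team~1) or column (team~2).
\item A player who does not pass writes zeros until it has used $B$ bits on chunks and these zeros together. It then drops out.
\end{itemize}
The two cases are distinguished by whether a $1$ appears. So the board shows who passed phase $\phi$ and what their labels $L_\phi$ are, as the next phase requires. Each player takes at most $R$ turns and writes at most $B+\lceil\log H\rceil+1$ bits.

A player \emph{survives} if it passes all the phases of its team. The referee computes
\[
Z:=\sum\xi(X_i)\,\xi(X_j),
\]
where the sum is over survivors $i$ of team~1 and $j$ of team~2 whose samples lie in the same block.

\paragraph{Analysis.}
Let $I$ be the set of symbols held by both teams. By induction on the phase, every player holding a symbol of $I$ survives. The next lemma, proved in Appendix~\ref{app:pair}, controls the false matches.

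\begin{lemma}\label{lem:pair}
Fix the samples, assume \eqref{eq:cond}, and put $w_x:=\ind{x\in I}+1/V+|I|/H$. Let $x\ne y$ be held by teams~1 and~2, respectively. Let $\mathcal S_{xy}$ be the event that $b(x)=b(y)$ and that the holders of $x$ in team~1 and of $y$ in team~2 survive. Then $\Pr[\mathcal S_{xy}]\lesssim w_xw_y/G$.
\end{lemma}

\begin{lemma}\label{lem:estimate}
If \eqref{eq:cond} holds and the $2m$ samples are i.i.d., then
$\E|Z-Y|\lesssim\rho\sqrt G+\E Y/\sqrt G$.
\end{lemma}

\begin{proof}
We have
$Z-Y=\sum_{x\ne y}m_1(x)m_2(y)\mathbf 1_{\mathcal S_{xy}}\xi(x)\xi(y)$.
The signs are independent of the events $\mathcal S_{xy}$, and products of signs over distinct unordered pairs are orthogonal. By Lemma~\ref{lem:pair},
\[
\E[(Z-Y)^2\mid\text{samples}]\le2\sum_{x\ne y}m_1(x)^2m_2(y)^2\Pr[\mathcal S_{xy}]\lesssim\frac{U_1U_2}G,
\]
where $U_h=\sum_xm_h(x)^2w_x$. Now $w_x\le3$ and $m\le H$, and both $|I|$ and $\sum_{x\in I}m_h(x)$ are at most $Y$. Hence
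\[
U_h\le\frac mV+2Y+3\sum_xm_h(x)(m_h(x)-1).
\]
The last sum has expectation at most $\E Y$, and $m/V\le\rho G$. Thus $\E U_h\le\rho G+5\E Y$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{From collisions to a test}

\begin{proposition}\label{prop:test}
There is an absolute constant $c\in(0,1)$ with the following property. Suppose that a code with $R$ chunks and length $B$, a number $\rho\in(0,1]$, and an integer $V\ge1$ satisfy
\[
V\rho^{2R-2}\beta\le1\qquad\text{and}\qquad2^BV\le c\rho^2\Lambda .
\]
Then $n_R\lesssim\sqrt k/\eps^2+\rho k/V$.
\end{proposition}

\begin{proof}
Let $M\ge96$ be a large absolute constant, let $c=1/(16M^2)$, and set
\[
s=\min\Big\{k,\Big\lceil\frac{V^2}{\rho^2\eps^4}\Big\rceil\Big\},\qquad
m=\Big\lceil\frac{M\sqrt s}{\eps^2}\Big\rceil,\qquad
G=\Big\lceil\frac{M^2}{\rho^2\eps^4}\Big\rceil,\qquad
\mu=\frac{m^2}s .
\]
Then $m\le4MV/(\rho\eps^4)$, so \eqref{eq:cond} holds.

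The public coins choose a uniformly random set $S\subseteq[k]$ of size $s$. We use two groups of $\lceil(1+\eps/8)mk/s\rceil$ players. Each player begins its first turn with a bit saying whether its sample lies in $S$. The first $m$ players of group $h$ who say yes form team $h$, and they continue, in the same turn, with the protocol of Section~\ref{sec:filter}. The referee rejects if either team is incomplete. Otherwise it accepts exactly when $Z\le\mu(1+\eps^2/8)$.

Each player writes at most
\[
B+\lceil\log H\rceil+2\le\log\frac{16M^2\,2^BV}{\rho^2\eps^4}\le\ell
\]
bits. The number of players is $O(k/(\sqrt s\,\eps^2))$, which is within the claimed bound. It remains to prove correctness. The implied constants below do not depend on $M$.

\emph{Restriction to $S$.}
Since $m\ge M/\eps^2$, Chebyshev's inequality gives two facts, each with probability $1-O(1/M)$. If $\p=\unif$, both teams are complete. If $\p(S)<(1-\eps/4)s/k$, team~1 is incomplete.

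Suppose that $\dtv(\p,\unif)>\eps$. The numbers $(1-k\p_x)_+$ lie in $[0,1]$ and have average greater than $\eps$. Their sum over $S$ has variance at most its mean. If $s<k$, then $s\eps\ge\eps^{-3}\ge512$. So with probability at least $127/128$, and with certainty if $s=k$,
\[
\sum_{x\in S}\Big(\frac1s-\frac ks\p_x\Big)_+\ge\frac\eps2 .
\]
Assume this, and assume also that $\p(S)\ge(1-\eps/4)s/k$. Let $\q$ be $\p$ conditioned on $S$. Normalizing the vector $(k\p_x/s)_{x\in S}$ to obtain $\q$ adds at most $\eps/4$ of mass. Hence $\q$ is at distance at least $\eps/4$ from the uniform distribution on $S$.

Put $\chi=s\|\q\|_2^2-1$. We are left to distinguish $\chi=0$ from $\chi\ge\eps^2/4$. Given $S$ and the membership bits, the samples of the two teams are i.i.d.\ from $\q$.

\emph{The statistic.}
We have $\E Y=\mu(1+\chi)$. The decision is correct whenever $|Z-\E Y|<\Delta$, where $\Delta:=\frac\mu2\max\{\chi,\eps^2/4\}$. Note that
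\[
\mu\le\E Y\le\frac{10\Delta}{\eps^2},\qquad\mu\chi\le2\Delta,\qquad\Delta\ge\frac{M^2}{8\eps^2}.
\]
Also,
$\|\q\|_3^3-\|\q\|_2^4\le\sum_x\q_x(\q_x-1/s)^2\le(1/s+\sqrt{\chi/s})\,\chi/s$.
Therefore
\[
\Var Y\le\E Y+2m^3(\|\q\|_3^3-\|\q\|_2^4)
\le\E Y+\frac{2\mu^2\chi}m+2(\mu\chi)^{3/2}\lesssim\frac{\Delta^2}M .
\]
Lemma~\ref{lem:estimate} gives $\E|Z-Y|\lesssim M/\eps^2+\Delta/M\lesssim\Delta/M$. By the inequalities of Chebyshev and Markov, $|Z-\E Y|<\Delta$ with probability $1-O(1/M)$. The total error is at most $1/128+O(1/M)$, which is below $1/3$ for large $M$.
\end{proof}

\subsection{Choosing the code}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:turns}]
If $c\Lambda<2^r$, the claim follows from \eqref{eq:base}. Otherwise use the constant code $(1,\dots,1)$, for which $R=B=r$ and $\beta=1$. Take
\[
\rho=\Big(\frac{2^r}{c\Lambda}\Big)^{1/(2r)},\qquad V=\lfloor\rho^{2-2r}\rfloor .
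\]
Proposition~\ref{prop:test} applies, and $\rho/V\le2\rho^{2r-1}\lesssim2^r/\Lambda^{1-1/(2r)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:full}]
Draw $d_t\sim g_{R,t}$ independently, and put $\bar z_t=\E z_R(d_{\le t})$. Consider the event that
\[
\sum_td_t\le JR+6\sqrt R\qquad\text{and}\qquad z_R(d_{\le t})\ge\bar z_t-5\sqrt R\ \text{ for all }t\le R .
\]
By Lemma~\ref{lem:geom}(ii), Chebyshev's inequality, and Kolmogorov's maximal inequality, it has probability at least $3/5$. Our code is the law of $d$ conditioned on this event. It has length $B=\lfloor JR+6\sqrt R\rfloor$, and $\beta_t\le2^{1+5\sqrt R-\bar z_t}$.

Lemma~\ref{lem:geom} gives $\sum_{t\le R}\bar z_t\ge JR^2/2$ and $\bar z_R\le2R$. Consequently
\[
\log(1/\beta)\ge JR^2-16R^{3/2}.
\]
Choose the least $R$ for which the right side is at least $\log\Lambda$. Then $\beta\le1/\Lambda$ and $R\le\sqrt{(\log\Lambda)/J}+O(\log^{1/4}\Lambda)$, so
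\[
B\le\sqrt{J\log\Lambda}+O(\log^{1/4}\Lambda).
\]
If $c\Lambda\ge2^B$, apply Proposition~\ref{prop:test} with $\rho=1$ and $V=\lfloor c\Lambda2^{-B}\rfloor$. Otherwise apply \eqref{eq:base}. In both cases $n_\infty\lesssim\sqrt k/\eps^2+2^Bk/\Lambda$.
\end{proof}

\section{Lower Bounds: The Cost of Locating Collisions}\label{sec:lb}

Put $\gamma=4\eps\le1/2$. For $\theta\in\{\pm1\}^{\lfloor k/2\rfloor}$, define
\[
\p_\theta(2a-1)=\frac{1+\gamma\theta_a}k,\qquad\p_\theta(2a)=\frac{1-\gamma\theta_a}k .
\]
If $k$ is odd, the last symbol has mass $1/k$. We call $\{2a-1,2a\}$ \emph{cell} $a$. Each $\p_\theta$ is at distance at least $\gamma/3>\eps$ from $\unif$.

Let $P=\unif^{\otimes n}$ and $Q=\E_\theta\,\p_\theta^{\otimes n}$, with $\theta$ uniform. Suppose that $n$ players can test uniformity with $r\le\infty$ turns each. By averaging over the public coins, some deterministic protocol has transcript laws satisfying $\dtv(Q_\Pi,P_\Pi)\ge1/3$. Fix this protocol. Pinsker's inequality gives $\KL(Q_\Pi\|P_\Pi)\ge2/9$.

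\subsection{A test must locate collisions}

Let $\sigma_i$ be the time just before the $r$th turn of player $i$. We set $\sigma_i=\infty$ if there is no such turn or if $r=\infty$. This is a stopping time, because the board determines the next speaker.

For a given $\theta$ and cell $a$, let $E_j$ be the event that $X_j$ lies in cell $a$. With all probabilities taken under $\p_\theta^{\otimes n}$, define
\[
\pi_j(t):=\Pr[E_j\mid\Pi(t)],\qquad
\Gamma_a:=\sum_{i\ne j}\E\big[\pi_i(\sigma_i)\pi_j(\sigma_i)^2\big],\qquad
C_a:=\sum_j\E\big[\pi_j(\infty)^2\big].
\]
Sums over $i\ne j$ run over ordered pairs. We write $\pi_j^a$ when the cell needs to be shown.

\begin{proposition}\label{prop:collide}
For some $\theta$, we have $\sum_a\Gamma_a\gtrsim\eps^{-4}$.
\end{proposition}

The proof uses the following lemma twice.

\begin{lemma}\label{lem:loo}
Let $P'=P'_1\times\dots\times P'_n$ and $Q'$ be distributions of full support on $[k]^n$. Obtain $Q^{(i)}$ from $Q'$ by replacing $X_i$ with an independent draw from $P'_i$. In any deterministic protocol, let $\tau_i$ be a stopping time after which player $i$ never writes. Then
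\[
\KL(Q'_\Pi\|P'_\Pi)\le\sum_i\KL\big(Q'_{\Pi(\tau_i)}\,\big\|\,Q^{(i)}_{\Pi(\tau_i)}\big).
\]
\end{lemma}

\begin{proof}
By the chain rule, the left side is $\sum_vQ'(v)\KL(Q'(\cdot|v)\|P'(\cdot|v))$. Here $v$ runs over internal nodes, and the conditional laws are those of the next bit. Suppose that $v$ belongs to player $i$. Given $v$, the sample $X_i$ has law $P'_i(\cdot\mid A_i)$ under both $P'$ and $Q^{(i)}$. So the term of $v$ also appears in the chain-rule expansion of the $i$th divergence on the right. All other terms of those expansions are nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collide}]
Apply Lemma~\ref{lem:loo} to $P$ and $Q$, with $\tau_i$ the end of the $r$th turn of player $i$, or $\infty$ if there is none. The transcript $\Pi(\tau_i)$ is a function of $X_i$ and $\Pi(\sigma_i)$. Moreover, $X_i$ is uniform under both $Q$ and $Q^{(i)}$. Thus
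\[
\frac29\le\sum_i\frac1k\sum_xK_{i,x},
\]
where $K_{i,x}$ is the divergence between the laws of $\Pi(\sigma_i)$ given $X_i=x$ under $Q$ and under $Q^{(i)}$. If $x$ lies in no cell, then $K_{i,x}=0$.

Let $x$ lie in cell $a$, and let $\theta'$ be $\theta$ with coordinate $a$ flipped. Write $\mathbf R_\theta$ for the law of $\Pi(\sigma_i)$ when $X_i=x$ and the other samples are i.i.d.\ from $\p_\theta$. The two laws in $K_{i,x}$ are mixtures of the $\mathbf R_\theta$. They differ only in that $\theta_a$ has mean $\pm\gamma$ in the first and mean $0$ in the second. Condition on the other coordinates using convexity, and bound $\KL$ by $\chi^2$. This gives
\[
K_{i,x}\le\frac{\gamma^2}2\E_\theta\sum\frac{(\mathbf R_\theta-\mathbf R_{\theta'})^2}{\mathbf R_\theta+\mathbf R_{\theta'}}
\le\gamma^2\E_\theta\sum\big(\sqrt{\mathbf R_\theta}-\sqrt{\mathbf R_{\theta'}}\big)^2
\le\gamma^2\E_\theta\KL(\mathbf R_\theta\|\mathbf R_{\theta'}),
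\]
where the sums run over transcripts.

With $X_i=x$ fixed, $\Pi(\sigma_i)$ is the transcript of a protocol among the other players, so Lemma~\ref{lem:loo} applies again. Changing the law of $X_j$ alone from $\p_\theta$ to $\p_{\theta'}$ multiplies the probability of a transcript by
\[
1+\zeta_j:=\p_{\theta'}(A_j)/\p_\theta(A_j).
\]
Under $\mathbf R_\theta$, the variable $\zeta_j$ has mean zero. It also satisfies $\zeta_j\ge-2/3$ and $|\zeta_j|\le4\gamma\,\pi_j^a(\sigma_i)$. Since $\zeta-\ln(1+\zeta)\le\zeta^2$ for $\zeta\ge-2/3$, we obtain
\[
\KL(\mathbf R_\theta\|\mathbf R_{\theta'})\le16\gamma^2\sum_{j\ne i}\E\big[\pi_j^a(\sigma_i)^2\mid X_i=x\big].
\]
Finally, $1/k\le2\p_\theta(x)$. Summing over $i$ and $x$ yields
\[
\frac29\le32\gamma^4\,\E_\theta\sum_a\sum_{i\ne j}\E\big[\pi_j^a(\sigma_i)^2;\,X_i\in\{2a-1,2a\}\big]
=32\gamma^4\,\E_\theta\sum_a\Gamma_a .\qedhere
\]
\end{proof}

From now on we fix this $\theta$, and we put $\lambda:=2n/k$. The bit budget enters through the next lemma.

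\begin{lemma}\label{lem:budget}
Let $\tau$ be a stopping time and $\mathcal A$ an event determined by $\Pi(\tau)$, neither depending on $a$. Suppose that, for each value of $(X_h)_{h\ne j}$, at most $K$ transcripts $\Pi(\tau)$ in $\mathcal A$ arise as $X_j$ varies. Then
\[
\sum_a\E[\pi_j^a(\tau)^2;\mathcal A]\le2K/k .
\]
In particular, $\sum_aC_a\le\lambda2^\ell$.
\end{lemma}

\begin{proof}
Every cell has mass $2/k$, so $\sum_a(\pi_j^a)^2\le\max_a\pi_j^a\le2/(k\,\p_\theta(A_j))$. Given the other samples, each transcript that can arise has probability exactly $\p_\theta(A_j)$. This proves the first claim. Given the other samples, the final transcript is determined by the bits of player $j$. These strings form a prefix-free set and have length at most $\ell$, so $K=2^\ell$ works for $\tau=\infty$.
\end{proof}

\subsection{The posteriors of a single cell}

Fix a cell and omit its index. Given the transcript, the samples are independent. Therefore, for every set $T$ of players, $\prod_{j\in T}\pi_j(t)$ is the martingale $\Pr[\bigcap_{j\in T}E_j\mid\Pi(t)]$. At each step only the posterior of the speaker changes, so $\pi_j^2$ and $\pi_i\pi_j^2$ are submartingales. All these processes are bounded and eventually constant, so optional stopping applies. Put
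\[
N=\sum_h\pi_h,\qquad N_j=N-\pi_j,\qquad W_{ij}=N-\pi_i-\pi_j ,
\]
and note that $N(0)=\lambda$. Define the \emph{mass} of a family of events $\mathcal B_{ij}$ by
\[
\mass(\mathcal B):=\sum_{i\ne j}\Pr[E_i\cap E_j\cap\mathcal B_{ij}].
\]
Mass is subadditive, and it is unchanged when the roles of $i$ and $j$ are exchanged.

\begin{lemma}\label{lem:mass}
Let $D\ge2$, $\kappa>0$, and $\delta\ge\lambda$.
\begin{enumerate}[(a)]
\item $\mass(N>2\lambda\text{ at some time})\le4C$.
\item $\mass(W_{ij}>\lambda D\text{ at some time})\le24C/D$.
\item $\mass(\pi_j>\lambda D\text{ at some time before $i$ has written})\le C/D$.
\item Let $\tau_j$ be stopping times with $\pi_j(\tau_j)>\kappa N_j(\tau_j)$ whenever $\tau_j<\infty$. Then
\[
\mass(\tau_j<\infty)\le\frac1\kappa\sum_j\E[\pi_j(\tau_j)^2;\tau_j<\infty]\le\frac C\kappa .
\]
\item $\Gamma\le\delta C+\mass(N_j>\delta\text{ at some time }t\le\sigma_i)$.
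\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu$ be the first time that $N>2\lambda$. The variables $\pi_j(\nu)$ are uncorrelated, because each $\pi_i\pi_j$ is a martingale. So the mass is at most
\begin{equation}\label{eq:nu}
\E[N(\nu)^2;\nu<\infty]\le4\E(N(\nu)-\lambda)^2=4\sum_j\Var\pi_j(\nu)\le4C .
\end{equation}

(b) Let $\tau$ be the first time that $W_{ij}>\lambda D$, so that $\nu\le\tau$. Then
\[
\Pr[E_i\cap E_j,\ \tau<\infty]
\le\frac{\E[(\pi_i\pi_jW_{ij})(\tau);\tau<\infty]}{\lambda D}
\le\frac1{\lambda D}\sum_{h\ne i,j}\Pr[E_i\cap E_j\cap E_h,\ \nu<\infty].
\]
At time $\nu$, the posteriors of all players but the last speaker sum to at most $2\lambda$. Hence the sum of $(\pi_i\pi_j\pi_h)(\nu)$ over ordered triples of distinct players is at most $3(2\lambda)^2N(\nu)\le6\lambda N(\nu)^2$. Now sum over $i\ne j$ and apply \eqref{eq:nu}.

(d) The mass equals $\sum_j\E[(\pi_jN_j)(\tau_j);\tau_j<\infty]$, and $N_j<\pi_j/\kappa$ at time $\tau_j$.

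(c) Argue as in (d), at the first time that $\pi_j>\lambda D$. The players who have not yet written have total posterior at most $\lambda<\pi_j/D$.

(e) Let $\mathcal B_{ij}$ be the event in the statement, and let $\nu_j$ be the first time that $N_j>\delta$. Since $\mathcal B_{ij}$ is determined by $\Pi(\sigma_i)$ and $\pi_j\le1$, these events contribute at most $\mass(\mathcal B)$ to $\Gamma$. Outside $\mathcal B_{ij}$ we have $\sigma_i\le\nu_j$. The rest of $\Gamma$ is therefore at most
\[
\sum_{i\ne j}\E[(\pi_i\pi_j^2)(\sigma_i\wedge\nu_j)]\le\sum_j\E[(N_j\pi_j^2)(\nu_j)].
\]
The process $(N_j-\delta)\pi_j^2$, stopped at $\nu_j$, is a supermartingale. When $j$ writes, the first factor is constant and nonpositive, and the second is a submartingale. When another player writes, the second factor is constant and the first is a martingale. The initial value is nonpositive, so
$\E[(N_j\pi_j^2)(\nu_j)]\le\delta\,\E\pi_j(\nu_j)^2\le\delta\,\E\pi_j(\infty)^2$.
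\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
We always have $\Gamma_a\le\sum_{i\ne j}\Pr[E_i\cap E_j]\le\lambda^2$. By Proposition~\ref{prop:collide}, $n\gtrsim\sqrt k/\eps^2$. This gives the first term in all three theorems.

Parts (a) and (e) of Lemma~\ref{lem:mass}, with $\delta=2\lambda$, give
\begin{equation}\label{eq:general}
\Gamma_a\le(2\lambda+4)C_a .
\end{equation}
Proposition~\ref{prop:collide} and Lemma~\ref{lem:budget} now imply $\Lambda\lambda(1+\lambda)\gtrsim1$. Thus every blackboard test satisfies
\begin{equation}\label{eq:crude}
\lambda\gtrsim\min\{\Lambda^{-1},\Lambda^{-1/2}\}.
\end{equation}
For $\Lambda\le2$, this says that $n\gtrsim k/\sqrt\Lambda$.
\end{proof}

\subsection{A bounded number of turns}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:turns}]
We may assume that $\lambda\le1$. Put $D=\lambda^{-1/(2r-1)}$. We claim that every cell satisfies
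\begin{equation}\label{eq:turnclaim}
\Gamma\le30C/D .
\end{equation}
Given this, Proposition~\ref{prop:collide} and Lemma~\ref{lem:budget} yield $\Lambda\lambda^{2r/(2r-1)}\gtrsim1$, which is the desired bound.

If $D<2$, then \eqref{eq:turnclaim} follows from \eqref{eq:general}. If $r=1$, then $\pi_i(\sigma_i)=2/k$, so $\Gamma\le\lambda C=C/D$. Assume now that $D\ge2$ and $r\ge2$. By Lemma~\ref{lem:mass}(b)--(d), outside a family of mass at most $27C/D$, we have at all times
\[
W_{ij}\le\lambda D,\qquad\pi_i\le D(\pi_j+W_{ij}),\qquad\pi_j\le D(\pi_i+W_{ij}),
\]
and $\pi_j\le\lambda D$ until $i$ first writes.

Define $y_1=\lambda D$ and $y_{s+1}=D(y_s+\lambda D)$. If one of $\pi_i,\pi_j$ is at most $y_s$ at some time, then the other is at most $y_{s+1}$ at that time. During a turn of $i$, the value $\pi_j$ is constant. Between turns of $i$, the value $\pi_i$ is constant. By induction, $\pi_i\le y_{2q}$ from the start of the $q$th turn of $i$ until the start of its next turn, or until the end if there is none. Up to time $\sigma_i$ we therefore have
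\[
N_j\le y_{2r-2}+\lambda D=\lambda D^{2r-2}+\lambda\sum_{s=1}^{2r-2}D^s\le3\lambda D^{2r-2}=\frac3D .
\]
Lemma~\ref{lem:mass}(e) with $\delta=3/D$ proves \eqref{eq:turnclaim}.
\end{proof}

\subsection{An unlimited number of turns}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:full}]
By \eqref{eq:crude}, we may assume that $\Lambda\ge2^8$. Let $B$ be the largest integer with $B^2/J+7B\le\log\Lambda$. Then $1\le B\le\ell$ and $B=\sqrt{J\log\Lambda}-O(1)$. It suffices to prove $\lambda\gtrsim2^B/(B^2\Lambda)$, so we may also assume that
\begin{equation}\label{eq:lam}
\lambda\le2^B/\Lambda\le2^{-B^2/J-6B}.
\end{equation}

Relabel the two edges below each node so that $0$ has conditional probability at least $1/2$ under $\p_\theta^{\otimes n}$. Writing a $0$ then at most doubles the speaker's posterior, in every cell. Call the first $\ell-B$ bits of a player \emph{early} and the others \emph{late}. We discard three families of events, and bound their masses summed over all cells.

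\begin{enumerate}
\item \emph{At some time, $W_{ij}>\lambda2^B$.} By Lemmas~\ref{lem:mass}(b) and~\ref{lem:budget}, the total mass is at most $24\lambda2^{\ell-B}$.

\item \emph{At some time $t\le\eta_j$, we have $\pi_j>N_j/2$.} Here $\eta_j$ is the time at which $j$ completes its early bits, or $\infty$ if it never does. Apply Lemma~\ref{lem:mass}(d) at the first such $t$. Since $\pi_j^2$ is a submartingale, the mass in one cell is at most $2\sum_j\E\pi_j(\eta_j)^2$. Lemma~\ref{lem:budget} with $K=2^{\ell-B}$ bounds the total by $2\lambda2^{\ell-B}$.

\item \emph{For some $1\le t\le R\le B$ and some $d_{\le t}$, player $j$ has just completed the string $0^{d_1-1}1\cdots0^{d_t-1}1$ as its late bits so far, and $\pi_j>2^{z_R(d_{\le t})}N_j$.} Fix $R$, $t$, and $d_{\le t}$. Given the other samples, the transcript at the moment this string is completed is determined by the early bits of $j$. By Lemmas~\ref{lem:mass}(d) and~\ref{lem:budget}, the total mass is at most $2^{-z_R(d_{\le t})}\lambda2^{\ell-B}$. For each $R$ and $t$, the weights $2^{-z_R(d_{\le t})}$ sum to at most $1$. So this family has total mass at most $B^2\lambda2^{\ell-B}$.
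\end{enumerate}
We also discard the last two families with $i$ and $j$ exchanged. The total discarded mass is $O(B^2\lambda2^{\ell-B})$.

Fix a cell, a pair $(i,j)$, and an execution outside these events. Consider
\[
\Phi:=\max\{\pi_i,\pi_j,\lambda2^B\}.
\]
It starts at $\lambda2^B$ and changes only when $i$ or $j$ writes. At all times $N_i,N_j\le2\Phi$. A bit of $j$ leaves $N_j$ unchanged. Hence an early bit of $j$ cannot increase $\Phi$, and a late $0$ at most doubles it.

Let $R$ be the number of late ones written by $j$ in this execution, and let $d_1,\dots,d_R$ be the lengths of the corresponding chunks. The $t$th late one multiplies $\Phi$ by at most $2^{1+z_R(d_{\le t})}$. Since $R\le\sum_td_t\le B$, Lemma~\ref{lem:geom}(i) gives
\[
\sum_{t=1}^Rz_R(d_{\le t})\le RB-\frac{JR^2}2+R\le\frac{B^2}{2J}+B .
\]
Thus the bits of $j$ together multiply $\Phi$ by at most $2^{B^2/(2J)+2B}$. The same holds for $i$. By \eqref{eq:lam}, at all times
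\[
N_j\le2\Phi\le2\lambda\,2^{B^2/J+5B}\le2^{1-B}.
\]
Apply Lemma~\ref{lem:mass}(e) with $\delta=2^{1-B}$ and sum over the cells. We obtain $\sum_a\Gamma_a\lesssim B^2\lambda2^{\ell-B}$. Proposition~\ref{prop:collide} now gives $\lambda\gtrsim2^B/(B^2\Lambda)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

Form a bipartite multigraph with $H$ row vertices and $H$ column vertices, each side indexed by $[G]\times[V]$. Every symbol $x$ held by some player gives one edge, joining row $(b(x),u(x))$ to column $(b(x),v(x))$. There are at most $2m$ edges, and they are independent. We identify symbols with their edges.

\paragraph{Witnesses.}
A \emph{chain of length $\phi$} is a sequence $x_1,\dots,x_\phi$ in which $x_\psi$ is held by the team that speaks in phase $\psi$, and $L_\psi(x_\psi)=L_\psi(x_{\psi+1})$ for all $\psi<\phi$. The sample of any player who passes phase $\phi$ is the last element of such a chain. Consecutive edges of a chain share, alternately, a row vertex and a column vertex.

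Call a set $F$ of edges a \emph{witness} if it is connected and one of the following holds:
\begin{enumerate}[(i)]
\item $F$ meets $I$;
\item $F$ contains a cycle, possibly a pair of parallel edges;
\item $F$ is a tree, is disjoint from $I$, and contains a chain of length $2R-1$.
\end{enumerate}
The component of a survivor's sample is always a witness.

In case (iii), consecutive elements of a chain are distinct, since they are held by different teams and lie outside $I$. The chain is then a non-backtracking walk in a tree, and hence a path. In particular, if the component of a survivor of team~2 is of type (iii), it has at least $2R$ edges.

\paragraph{The probability that a fixed set is a witness.}
Let $|F|=f$, and put $\omega(F)=f^{f-2}(2/H)^{f-1}$. If $F$ is connected, then there is a tree with vertex set $F$ whose adjacent elements share a row vertex or a column vertex. By Cayley's formula, there are $f^{f-2}2^{f-1}$ ways to choose this tree and the kind of each adjacency. Each such pattern occurs with probability $H^{-(f-1)}$. Thus $F$ is connected with probability at most $\omega(F)$.

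Condition on one pattern, and expose the elements of $F$ so that each comes after its parent. Every element but the first has one prescribed endpoint, and its other endpoint is uniform among $V$ vertices. A cycle can arise only if one of these free endpoints equals an earlier vertex. So $F$ is of type (ii) with probability at most $f^2\omega(F)/V$.

A path in a tree is determined by its first and last edges. Given the graph, there are therefore at most $f^2$ candidates for the chain in (iii). For each candidate, the elements are distinct and have independent draws from the code. The required agreements hold with probability at most $\prod_{\psi=1}^{2R-2}\beta_{\lceil\psi/2\rceil}=\beta$. So $F$ is of type (iii) with probability at most $f^2\beta\,\omega(F)$, and only if $f\ge2R-1$.

\paragraph{Summing over sets.}
Let $T$ be a set of one, two, or three edges, and let $t_0\ge0$. We have $(t+3)^t/t!\le e^{t+3}$, and $4em/H\le\rho/2$ by \eqref{eq:cond}. Hence
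\begin{align}
\sum_{\substack{F\supseteq T\\|F|\ge|T|+t_0}}|F|^2\omega(F)
&\le\sum_{t\ge t_0}\frac{(2m)^t}{t!}(t+3)^{t+3}\Big(\frac2H\Big)^{t+|T|-1}\notag\\
&\lesssim H^{1-|T|}\sum_{t\ge t_0}(t+3)^3\Big(\frac\rho2\Big)^t
\lesssim H^{1-|T|}\rho^{t_0}.\label{eq:sum}
\end{align}
We use this to sum over the witnesses containing a given edge $x$. For type (i), take $T=\{x\}$ if $x\in I$, and otherwise take $T=\{x,x'\}$ for each $x'\in I$. For types (ii) and (iii), take $T=\{x\}$, with $t_0=2R-2$ in the latter case. By \eqref{eq:cond},
\begin{equation}\label{eq:one}
\sum_{F\ni x}\Pr[F\text{ is a witness}]\lesssim\ind{x\in I}+\frac{|I|}H+\frac1V+\beta\rho^{2R-2}\lesssim w_x .
\end{equation}

\paragraph{Two survivors.}
Suppose that $\mathcal S_{xy}$ occurs with $x$ and $y$ in different components. Then there are disjoint witnesses $F\ni x$ and $F'\ni y$ in the same block. For fixed disjoint sets, the events of being a witness are independent. A witness lies in a single block, which is uniform by symmetry. By \eqref{eq:one}, this case has probability $O(w_xw_y/G)$.

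Otherwise a single witness contains both $x$ and $y$, and it has at least $2R$ edges if it is of type (iii). Repeat the count leading to \eqref{eq:one} with $\{x,y\}$ in place of $\{x\}$. We may again take $t_0=2R-2$ for type (iii). By \eqref{eq:sum}, this case has probability at most a constant times
\[
\frac1H\Big(\ind{x\in I}+\ind{y\in I}+\frac{|I|}H+\frac1V+\beta\rho^{2R-2}\Big)
\lesssim\frac{w_x+w_y}H\le\frac{2w_xw_y}G .
\]
The last step uses $w_x,w_y\ge1/V$ and $H=GV$. Adding the two cases proves the lemma. \qed

\end{document}
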